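\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[A short proof of Ter\"av\"ainen's theorem]{A short proof that almost all alternating groups are invariably generated by two elements of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof, at full strength, of Ter\"av\"ainen's theorem on invariable generation of alternating groups. The analytic part rests on the ordinary explicit formula and one application of H\"older's inequality. The group theory needs only Sylow's theorems and Jordan's theorem on $3$-cycles. We use neither the classification of finite simple groups nor a zero-free half-plane for the zeta function.
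\end{abstract}

\maketitle

\section{Introduction}

Two elements \emph{invariably generate} a group if they still generate it after each is replaced by an arbitrary conjugate. Put
\[
L(x)=\exp\sqrt{\log x\,\log\log x}.
\]

\begin{theorem}[Ter\"av\"ainen {\cite{T}}]\label{main}
There is a constant $c>0$ such that, for all $n\le Z$ apart from $O(Z L(Z)^{-c})$ exceptions, there are primes $p\mid n$ and $r>n/L(n)^2$ for which $A_n$ is invariably generated by an element of order $p$ and an element of order $r$.
\end{theorem}

\subsection*{Previous work}
The problem comes from Dolfi, Guralnick, Herzog and Praeger \cite{DGHP}. Shareshian and Woodroofe \cite{SW} proved that two elements of prime order suffice for a set of $n$ of lower density at least $1-10^{-28}$, and of density $1$ under the Riemann hypothesis. Guralnick, Shareshian and Woodroofe \cite{GSW} asked for an unconditional proof of density $1$, and Theorem~\ref{main} answered them.

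Since then a zero-free half-plane \cite{O} and the Riemann hypothesis itself \cite{RH} have been announced. Given the latter, Theorem~\ref{main} follows quickly from the criterion of \cite{SW}, a count of smooth numbers, and Selberg's conditional estimate for primes in short intervals \cite{Se}. That deduction is short because it moves the difficulty into a far deeper theorem. We use neither announcement. A zero-free half-plane would save only one paragraph below, the proof of \eqref{near}. Ter\"av\"ainen's is the only earlier proof I know that is independent of these announcements.

\subsection*{What is new}
The contribution is a simpler proof of Theorem~\ref{main}, which gives $c=10^{-6}$. It differs from \cite{T} in three ways.

\begin{enumerate}
\item We take the Fourier transform of the sum over zeros in the ordinary explicit formula, and apply H\"older's inequality once. This removes the model von Mangoldt function, the twisted explicit formula and the contour integration of \cite{T}. It also removes the comparison with long intervals, the prime number theorem in short intervals, and the mean value and large value theorems for Dirichlet polynomials.

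\item A two-paragraph argument shows that our generators are transitive and primitive. Prime powers, integers $(q^d-1)/(q-1)$ and integers with a very large prime factor need no separate treatment. Transitivity needs no averaging over $n$.

\item In \cite{T}, primitive subgroups are excluded by a theorem of Liebeck and Saxl \cite{LS}, which depends on the classification of finite simple groups. We give the element of order $r$ many more fixed points than $r$-cycles. An elementary lemma, proved here in full, then suffices.
\end{enumerate}

From \cite{T} and \cite{GSW} we keep the cycle types of the generators. From \cite{T} we also keep the removal of smooth $n$, and the important idea of bounding the contribution of zeros near $\Re s=1$ pointwise. A relative of our transitivity congruence occurs inside an averaging argument in \cite[\S4]{T}. Taking a high moment of a short sum over primes is an idea used by Matom\"aki and Radziwi\l\l{} \cite{MR}.

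\subsection*{Quoted results}
We use Sylow's theorems, Plancherel's theorem, Chebyshev's bound $\pi(2T)-\pi(T)\gg T/\log T$, and the five standard facts below. The analytic ones are all used in \cite{T} as well. Nontrivial zeros of $\zeta$ are written $\rho=\beta+i\gamma$ and counted with multiplicity, and $X$ is large.

\begin{itemize}
\item[(J)] A primitive subgroup of $S_n$ containing a $3$-cycle contains $A_n$ (Jordan; \cite[Theorem 13.3]{W}).

\item[(S)] Let $s=\log x/\log y$. If $s\to\infty$ with $s\le\sqrt y$, then $x s^{-(1+o(1))s}$ integers up to $x$ have no prime factor above $y$ \cite[Corollary 1.3]{HT}.

\item[(Z1)] For $2\le y\le X$,
\[
\psi(y)=y-\sum_{|\gamma|\le X}\frac{y^\rho}{\rho}+O(\log^2X),
\]
and each unit interval in $[-X,X]$ contains $O(\log X)$ ordinates $\gamma$ \cite[Theorems 12.5 and 10.13]{MV}.

\item[(Z2)] Every zero with $|\gamma|\le X$ has $1-\beta\ge(\log X)^{-3/4}$. This is a weak form of the Vinogradov--Korobov region; see \cite[\S1]{F}.

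\item[(Z3)] For $0\le\theta\le1/10$, there are $O(X^{58.05\,\theta^{3/2}}\log^{15}X)$ zeros with $|\gamma|\le X$ and $1-\beta\le\theta$ \cite[\S1]{F}.
\end{itemize}

\section{Reduction to two propositions}

Fix $\eta=10^{-5}$.

\begin{proposition}\label{primes}
Let $X$ be a large integer and let $(\log X)^4\le T\le X^{1/10}$. All but $O(XT^{-\eta/2}\log^3X)$ integers $n\in(X,2X]$ can be written as
\begin{equation}\label{rep}
n=tr+u,\qquad t,r\text{ prime},\quad T<t\le2T,\quad t\nmid n,\quad T^4\le u\le5T^4.
\end{equation}
\end{proposition}

\begin{proposition}\label{groups}
Let $n=tr+u$, where $r$ is prime and $t,u$ are positive integers with
\begin{equation}\label{size}
6t^3\log_2 n\le u<\sqrt r.
\end{equation}
Here $\log_2$ is the logarithm to base $2$. Suppose that $\gcd(n,u)=1$ and that $n$ has a prime factor $p>tu$. Then $A_n$ is generated by any product $g$ of $t$ disjoint $r$-cycles together with any product $h$ of $n/p$ disjoint $p$-cycles.
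\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $T=L(X)$. For $s=\log(2X)/\log(T^6)$ we have $s\log s\sim\frac1{12}\log T$. So by (S) and Proposition~\ref{primes}, all but $O(XT^{-\eta/3})$ integers $n\in(X,2X]$ have both a prime factor $p>T^6$ and a representation \eqref{rep}.

For such $n$ and large $X$, we have $tu\le10T^5<p$ and $r>n/(3T)>n/L(n)^2$. Condition \eqref{size} holds because $T/\log X\to\infty$ and $T=X^{o(1)}$. Since $t\nmid u$ and $0<u<r$, we also have $\gcd(n,u)=\gcd(tr,u)=1$. Thus Proposition~\ref{groups} applies. The generation is invariable because conjugation preserves cycle type.

Finally, discard the $n\le2\sqrt Z$ and sum over the powers of two $X\in[\sqrt Z,Z]$. For large $Z$ these satisfy $L(X)\ge L(Z)^{1/2}$, so there are $O(ZL(Z)^{-\eta/6})$ exceptions in all.
\end{proof}

\section{Proof of Proposition~\ref{primes}}

Let $\cP$ be the set of primes in $(T,2T]$. Put $Y=X/T$ and $\delta=T^4/X$. For $Y/2\le y\le2Y$ define
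\[
\Delta(y)=\frac1{\delta y}\sum_{\substack{(1-2\delta)y<r\le(1-\delta)y\\ r\text{ prime}}}\log r .
\]
The interval has length $\delta y\asymp T^3$, so trivially $\Delta(y)\ll\log X$. We shall write $\Delta$ as $1+o(1)$ minus a function with a very small Fourier transform. We then show that averaging over dilations by $\cP$ makes that function small in mean square. All estimates are uniform as $X\to\infty$.

\subsection*{Step 1: the explicit formula}
For $j\ge2$, consecutive $j$th powers near $y$ are $\gg\sqrt y$ apart, so our interval contains at most one of them. Proper prime powers in the interval therefore contribute $O(\log^2X)$ to $\psi$, and (Z1) gives
\[
\Delta(y)=1-\sum_{|\gamma|\le X}c_\rho y^{\rho-1}+o(1),
\qquad c_\rho=\frac1\delta\int_{1-2\delta}^{1-\delta}w^{\rho-1}\,dw,\qquad |c_\rho|\le2.
\]

The zeros near $\Re s=1$ are negligible:
\begin{equation}\label{near}
\sum_{|\gamma|\le X,\ \beta>1-\eta}y^{\beta-1}=o(1).
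\end{equation}
To see this, split them into ranges $\theta/2<1-\beta\le\theta$ with $\theta=\eta,\eta/2,\eta/4,\dots$. Since $58.05\sqrt\eta<1/4$ and $y\ge X^{3/4}$, each range contributes $O(X^{\theta/4-3\theta/8}\log^{15}X)$ by (Z3). By (Z2) the range is empty unless $\theta\ge(\log X)^{-3/4}$. The total is thus $O\bigl(\exp(-\frac18(\log X)^{1/4})\log^{16}X\bigr)=o(1)$.

Collect the other zeros in the function
\[
f(v)=\sum_{|\gamma|\le X,\ \beta\le1-\eta}c_\rho e^{(\rho-1)v}\qquad(Y/2\le e^v\le2Y),
\]
and set $f(v)=0$ for all other real $v$. Then
\begin{equation}\label{decomp}
\Delta(y)=1-f(\log y)+o(1)\qquad(Y/2\le y\le2Y).
\end{equation}
In particular $f\ll\log X$. As $f$ is supported on an interval of length $\log4$, we get $\int|f|^2\ll\log^2X$.

Let $\widehat f(\xi)=\int f(v)e^{-i\xi v}\,dv$. Integrating term by term and using the zero count in (Z1), we find
\[
\widehat f(\xi)\ll Y^{-\eta}\sum_{|\gamma|\le X}\frac1{1+|\gamma-\xi|}
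\ll\frac{Y^{-\eta}\log^2X}{1+|\xi|/X}.
\]
Since $Y\ge X^{9/10}$, it follows for large $X$ that
\begin{equation}\label{hat}
|\widehat f(\xi)|^2\le\frac{X^{-\eta}}{1+\xi^2/X^2}\qquad(\xi\in\mathbb R).
\end{equation}

\subsection*{Step 2: H\"older's inequality}
Put
\[
\Phi(v)=\frac1{|\cP|}\sum_{t\in\cP}f(v-\log t),\qquad
D(\xi)=\frac1{|\cP|}\sum_{t\in\cP}t^{-i\xi},\qquad
k=\Bigl\lceil\frac{\log X}{\log T}\Bigr\rceil .
\]
Then $\widehat\Phi=\widehat fD$. By Plancherel's theorem, H\"older's inequality and \eqref{hat},
\begin{equation}\label{holder}
\begin{split}
2\pi\int|\Phi|^2=\int|\widehat f|^2|D|^2
&\le\Bigl(\int|\widehat f|^2\Bigr)^{1-1/k}\Bigl(\int|\widehat f|^2|D|^{2k}\Bigr)^{1/k}\\
&\ll X^{-\eta/k}\log^2X\,\Bigl(\int\frac{|D(\xi)|^{2k}}{1+\xi^2/X^2}\,d\xi\Bigr)^{1/k}.
\end{split}
\end{equation}

We bound the last integral by counting. Let $m$ and $m'$ be independent, each a product of $k$ independent uniformly random elements of $\cP$. Then $|D(\xi)|^{2k}=\mathbb E\,(m/m')^{-i\xi}$. By unique factorization, $m$ takes any given value with probability at most $k!/|\cP|^k$. Also $m,m'\le M:=(2T)^k$, so $|\log(m/m')|\ge|m-m'|/M$. The Fourier transform of $(1+\xi^2/X^2)^{-1}$ at $w$ is $\pi Xe^{-X|w|}$. Hence
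\[
\int\frac{|D(\xi)|^{2k}}{1+\xi^2/X^2}\,d\xi
=\pi X\,\mathbb E\,e^{-X|\log(m/m')|}
\le\frac{\pi X\,k!}{|\cP|^k}\sum_{j\in\mathbb Z}e^{-X|j|/M}
\le3\pi\,k!\Bigl(\frac{2T}{|\cP|}\Bigr)^k .
\]
In the last step the sum over $j$ is at most $1+2M/X\le3M/X$, because $M\ge X$.

By Chebyshev's bound, the $k$th root of the right side is $O(k\log T)$. Since $k\log T\le2\log X$, we conclude from \eqref{holder} that
\begin{equation}\label{variance}
\int|\Phi|^2\ll T^{-\eta/2}\log^3X.
\end{equation}

\subsection*{Step 3: counting the exceptions}
Suppose that $n\in(X,2X]$ has no representation \eqref{rep}, and let $x\in(n-1,n]$. For each $t\in\cP$ we have $x/t\in[Y/2,2Y]$. A prime $r$ counted by $\Delta(x/t)$ satisfies $\delta x\le x-tr<2\delta x$, and hence $T^4\le n-tr\le5T^4$. So $\Delta(x/t)=0$ whenever $t\nmid n$. For these $t$, \eqref{decomp} gives $f(\log x-\log t)=1+o(1)$.

Only $O(\log X)$ primes divide $n$, and $f\ll\log X$. Therefore
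\[
\Phi(\log x)=1+o(1)+O(\log^2X/|\cP|)=1+o(1).
\]
Thus each exceptional $n$ contributes $\gg1/X$ to $\int|\Phi|^2$, through the interval $(\log(n-1),\log n]$. These intervals are disjoint, so \eqref{variance} proves the proposition. \qed

\section{Proof of Proposition~\ref{groups}}

Let $G=\langle g,h\rangle$. The primes $p$ and $r$ are odd, so $G\le A_n$. Both exceed $t$, and $n<(t+1)r$.

\emph{$G$ is transitive.} An orbit consists of $a\le t$ of the $r$-cycles of $g$ and $b\le u$ of its fixed points. It is also a union of cycles of $h$, so $p\mid ar+b$. Hence $p$ divides
\[
t(ar+b)-an=tb-au.
\]
But $|tb-au|\le tu<p$, so $tb=au$. Now $\gcd(t,u)$ divides $\gcd(n,u)=1$, and the orbit is nonempty. This forces $(a,b)=(t,u)$.

\emph{$G$ is primitive.} Consider an invariant partition into more than one block, with blocks of size $d$. One of $g,h$ moves a block, so there are at least $\min(p,r)\ge t+1$ blocks. Thus $d<r$. A block containing a fixed point of $g$ is $g$-invariant and too small to contain an $r$-cycle, so $g$ fixes it pointwise. Hence $d\mid u$. Since also $d\mid n$, we get $d=1$.

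The following lemma now completes the proof. It is a weak form of classical theorems of Jordan and Manning; see \cite[\S13]{W} and \cite{P}. We prove it directly, using the normalizer argument of Jordan and Witt and the commutator trick familiar from Bochert's work.

\begin{lemma}
Let $G$ be a primitive group of degree $n=tr+u$, where $r$ is prime, $t\ge1$ and \eqref{size} holds. If $G$ contains a product $g$ of $t$ disjoint $r$-cycles, then $G\ge A_n$.
\end{lemma}

\begin{proof}
Permutations act on the right. Let $U$ be the set of the $u$ fixed points of $g$. Note that $n<(t+1)r\le r^2$.

\emph{A long chain of fixed sets.} Call a set \emph{closed} if it is the set of common fixed points of a nonempty family of $G$-conjugates of $g$. Intersections and $G$-images of closed sets are closed. The empty set is closed because $G$ is transitive. Take a chain of closed sets
\[
\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_\ell=U
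\]
that cannot be refined, and let $G_i$ be the pointwise stabilizer of $F_i$. Each point outside $F_i$ is moved by a conjugate of $g$ lying in $G_i$. Hence
\begin{equation}\label{orbits}
\text{the $G_i$-orbits outside $F_i$ have size at least $r$, so there are at most $t$ of them.}
\end{equation}

Let $i<\ell$ and $\sigma\in G_i$. The closed set $F_{i+1}\cap F_{i+1}^\sigma$ lies between $F_i$ and $F_{i+1}$, so it equals one of them. For $i=0$ this says that $F_1$ is a block, so $F_1$ is a single point $\{\alpha\}$. For general $i$, choose a conjugate $g'\in G_i$ of $g$ that moves a point of $F_{i+1}$. Since $|F_{i+1}|<r$, no nonidentity power of $g'$ preserves $F_{i+1}$. So the $r$ images of $F_{i+1}\setminus F_i$ under $\langle g'\rangle$ are pairwise disjoint. This gives $|F_{i+1}\setminus F_i|\le t$, and hence $\ell\ge u/t$.

\emph{A large normalizer.} Let $R$ be a Sylow $r$-subgroup of $G$ containing $g$. Its orbits have size $1$ or $r$, and $u<r$, so they are the orbits of $g$. In particular $R$ fixes $U$ pointwise, and $N=N_G(R)$ preserves $U$. Put $N_i=N\cap G_i$.

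Suppose that $\sigma\in G_i$ maps $\omega\in U$ to $\omega'\in U$. Then $R$ and $R^\sigma$ are Sylow subgroups of the stabilizer of $\omega'$ in $G_i$. So $R^{\sigma\tau}=R$ for some $\tau$ in that stabilizer, and $\sigma\tau\in N_i$ also maps $\omega$ to $\omega'$. By \eqref{orbits}, $N_i$ therefore has at most $t$ orbits on $U\setminus F_i$. If $i+2t\le\ell$, it follows that $N_i$ cannot fix $F_{i+2t}$ pointwise, so $N_{i+2t}$ is a proper subgroup of $N_i$. By \eqref{size},
\[
|N|\ge2^{\lfloor\ell/(2t)\rfloor}>2^{u/(2t^2)-1}\ge\tfrac12n^{3t}\ge n^{2t}.
\]

\emph{An element of small support.} Choose two consecutive points $\omega,\omega^g$ on each $r$-cycle $\Gamma$ of $g$. Since $|N|>n^{2t}$, some $z\in N\setminus\{1\}$ fixes all $2t$ chosen points. As $z$ permutes the orbits of $R$, it preserves each $\Gamma$. Every element of $R$ acts on $\Gamma$ as a power of $g$, because $r^2\nmid r!$. The element $z^{-1}gz\in R$ maps $\omega$ to $\omega^g$, so it agrees with $g$ on $\Gamma$. Thus $z$ commutes with $g$ on $\Gamma$ and fixes $\omega$, so it fixes $\Gamma$ pointwise. Hence $z$ moves at most $u$ points.

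\emph{A $3$-cycle.} Replace $z$ by a $G$-conjugate whose support $S$ contains $\alpha$. Choose $\sigma$ uniformly at random in $G_1$, the stabilizer of $\alpha$. By \eqref{orbits}, the expected number of points of $S\setminus\{\alpha\}$ that $\sigma$ maps into $S$ is at most $u^2/r<1$. So $S\cap S^\sigma=\{\alpha\}$ for some $\sigma$. The supports of $z$ and $z^\sigma$ then meet in exactly one point, so their commutator is a $3$-cycle. By (J), $G\ge A_n$.
\end{proof}

\end{document}
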